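\documentclass{siamltex}
\usepackage{amssymb,amsmath}
\newtheorem{remark}{\it Remark\/}
\newcommand{\Th}{\mathcal{T}_h}
\newcommand{\Fh}{\mathcal{F}_h}
\newcommand{\dn}{\partial_\nu}
\newcommand{\dist}{\operatorname{dist}}

\title{The penalty free shifted boundary method without a smallness condition on the gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The shifted boundary method is used with a gap of order $h$ between the computational and the physical boundary, whereas its analysis assumes that the gap is small compared with $h$. We study whether this assumption can be removed. For the penalty free method of degree $k\ge2$ it cannot: the matrix is singular on certain arbitrarily fine, shape regular meshes. For $k=1$ on the standard grid in two and three dimensions, and any smooth domain, it can. It can also be removed for every degree, every quasi uniform mesh and every Lipschitz domain, if the shift is computed from a patch of boundedly many elements. In the stable cases we prove optimal $H^1$-error estimates and, for smooth solutions, optimal $L^2$-error estimates, up to a logarithm when $k=1$.
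\end{abstract}

\section{Introduction}
In 1972 Bramble, Dupont and Thom\'ee \cite{BDT72} showed that a curved domain may be replaced by a polygon without loss of accuracy, if the boundary condition in Nitsche's method is corrected by a Taylor expansion. The gap between the two boundaries was of order $h^2$.

Main and Scovazzi \cite{MS18} applied such a correction on a background mesh from which the cut elements are simply discarded. This is the shifted boundary method. It needs neither a fitted mesh nor integration over cut elements. Its computational boundary is jagged, and the gap is of order $h$. The first formulation was designed for affine elements, with additional terms and a sign condition on the normals. The simpler formulation now in use was analyzed by Atallah, Canuto and Scovazzi, for affine elements in \cite{ACS21} and for all degrees in \cite{ACS22}. They assume that the gap is $O(h^{1+\zeta})$ with $\zeta>0$, and their $L^2$-estimates lose half an order.

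Burman \cite{Bu12} discovered that the non-symmetric Nitsche method needs no penalty. Testing with the solution controls its gradient, and the boundary values are recovered by a second test function, which has prescribed mean normal derivative on boundary patches. This argument was combined with boundary value correction by Boiveau et al.\ \cite{BBCL18}, and led to the penalty free shifted boundary method of Collins, Lozinski and Scovazzi \cite{CLS23}. Here too the ratio of the gap to $h$ has to be small, as it does for the related transfer path method \cite{CQS14}.

Discarding the cut elements does not make this ratio small, however fine the mesh. As far as we know, the stability of these formulations in the regime in which they are used has remained open. The methods that do allow a gap of order $h$ without cut element integration work in a different way. They keep the cut elements and add stabilization \cite{Lo19,DL20}, or they approximate integrals over the gap \cite{CLLS25}.

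In this paper we obtain three results for gaps of order $h$.
\begin{itemize}
\item For every $k\ge2$ the penalty free method can be singular, even along a straight part of the boundary (Proposition \ref{singular}). The smallness assumption can therefore not be dropped from the general theory.
\item For $k=1$ the unmodified method is stable on the standard simplicial grid in two and three dimensions, for every $C^2$ domain and every position of the grid (Theorem \ref{grid}).
\item Let the polynomial that is evaluated across the gap be fitted on a patch, instead of being taken from one element. Then the method is stable for all $k$, all quasi uniform meshes and all Lipschitz domains (Lemma \ref{patchP} and Theorem \ref{infsup}). The patch has boundedly many elements, and its size is fixed by a computable test.
\end{itemize}
In both stable cases the error is of order $h^k$ in $H^1$. On convex or smooth domains it is of order $h^{k+1}$ in $L^2$ for smooth solutions, with a factor $|\log h|$ if $k=1$. The positive results also hold for the penalized formulation of \cite{ACS21,ACS22}.

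The stability proof follows \cite{Bu12}. The patch functions of that paper are built on straight boundary segments, and we replace them by functions whose flux through an arbitrary jagged boundary is given by the divergence theorem. The use of one polynomial on a patch is borrowed from ghost penalty and aggregation methods \cite{Bu10,BVM18} and from least squares boundary reconstruction for finite volumes \cite{CCLM18}.

We do not decide whether the unmodified method of degree $k\ge2$ is stable on the standard grid, and our singular examples do not cover the penalized formulation. No computations are reported, and we make no claim about the size of the patches in practice.

We first treat both kinds of shift together, under a positivity condition that is verified at once for the patch shift. We then verify it for the unmodified method on the standard grid. The singular examples come last.

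\section{The Poisson problem}
Let $\Omega\subset\mathbb{R}^d$, $d\in\{2,3\}$, be a bounded Lipschitz domain with boundary $\Gamma$. We consider
\begin{equation}\label{poisson}
-\Delta u=f\ \mbox{ in }\Omega,\qquad u=g\ \mbox{ on }\Gamma .
\end{equation}
We fix $k\ge1$ and assume that $u\in H^{k+1}(\Omega)$, so that $u$ is continuous. It is extended to $\mathbb{R}^d$, with compact support, by an operator that is bounded in $H^{k+1}$ and in $W^{k+1,\infty}$. The $L^2$-norm over a set $X$ is written $\|\cdot\|_X$.

Let $\Sigma_t:=\{x\in\overline\Omega:\dist(x,\Gamma)\le t\}$. We use three standard properties of Lipschitz domains.
\begin{itemize}
\item[(L1)] There are $c_0,r_0>0$ such that, for $y\in\Gamma$ and $r\le r_0$, the ball $B(y,r)$ contains a ball of radius $c_0r$ in $\Omega$ and another one in $\mathbb{R}^d\setminus\overline\Omega$.
\item[(L2)] $|\Sigma_t\cap B(x,r)|\le Ctr^{d-1}$.
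\item[(L3)] $\|w\|_{\Sigma_t}\le Ct^{1/2}\|w\|_{H^1(\Omega)}$ for $w\in H^1(\Omega)$, and $\|w\|_{\Sigma_t}\le Ct\|\nabla w\|_{\Sigma_{Ct}}$ for $w\in H^1_0(\Omega)$.
\end{itemize}
We write $a\lesssim b$ for $a\le Cb$. The constants may depend on $\Omega$, $k$, the mesh regularity, and the constants $C_g$ and $\kappa$ introduced below. They do not depend on $h$ or on the position of $\Gamma$ in the mesh. Throughout, $h$ is smaller than a threshold with the same dependence.

\section{The finite element formulation}
The background mesh is a conforming, shape regular and quasi uniform simplicial mesh of $\mathbb{R}^d$, with largest diameter $h$. Let $\Th$ be a subset of its elements and $\Omega_h$ the interior of their union. Let $\Fh$ be the set of faces that belong to exactly one element of $\Th$. For $F\in\Fh$ we denote this element by $K_F$ and the barycenter of $F$ by $x_F$. These faces form the boundary $\Gamma_h$ of $\Omega_h$, with outward normal $\nu$.

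A \emph{chain} is a sequence of elements in which consecutive members share a face. We assume the following, with a constant $C_g\ge1$ that need not be small.
\begin{itemize}
\item[(G1)] $\Omega\setminus\Sigma_{C_gh}\subset\Omega_h\subset\Omega$.
\item[(G2)] Two elements of $\Th$ at distance at most $r$, $r\ge h$, are joined by a chain of at most $C_gr/h$ elements of $\Th$.
\end{itemize}
The second condition excludes islands and long filaments. We also fix a measurable map $p:\Gamma_h\to\Gamma$ with $|p(x)-x|\le C_gh$, for instance a closest point map.

\begin{remark}\label{core}
Such a $\Th$ exists for every background mesh. Move $\Omega$ along a smooth inward transversal vector field for a time $Ch$, so that its image $\Omega'$ has distance at least $2h$ from $\Gamma$. If $\Gamma$ is $C^2$, take $\Omega'=\Omega\setminus\Sigma_{2h}$ instead. Two points of $\Omega'$ are joined in $\Omega'$ by a curve of length comparable to their distance, and the curve can be chosen to cross only interiors of faces. Hence the elements that meet $\Omega'$ satisfy (G1) and (G2). This remains true if we add elements contained in $\overline\Omega$ that are attached to them by chains of bounded length.
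\end{remark}

By (G1) and (L2),
\begin{equation}\label{count}
\#\{F\in\Fh: K_F\cap B(x,r)\neq\emptyset\}\lesssim(r/h)^{d-1}\qquad\mbox{for }r\ge h .
\end{equation}
In particular the measure of $\Gamma_h$ is bounded. Let $V_h$ be the space of restrictions to $\Omega_h$ of continuous piecewise polynomials of degree $k$. The $L^2$-scalar products over $\Omega_h$ and $\Gamma_h$ are written $(\cdot,\cdot)$ and $\langle\cdot,\cdot\rangle$. We put $\|\cdot\|:=\|\cdot\|_{\Omega_h}$ and
\[
\|v\|_{1,h}^2:=\|\nabla v\|^2+h^{-1}\|v\|_{\Gamma_h}^2 .
\]
The trace and inverse inequalities give
\begin{equation}\label{inverse}
h^{1/2}\|\dn v\|_{\Gamma_h}\lesssim\|\nabla v\|\qquad\forall v\in V_h .
\end{equation}

To each $F\in\Fh$ we associate a union $\omega_F\supset K_F$ of elements of $\Th$. For $w\in H^1(\Omega_h)$ let $\Pi_Fw\in\mathbb{P}_k$ minimize $\|\nabla(w-q)\|_{\omega_F}$ over $q\in\mathbb{P}_k$. It is unique up to a constant. The shift $D$ and the shifted trace $S$ are defined by
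\[
Dw(x):=(\Pi_Fw)(p(x))-(\Pi_Fw)(x),\qquad Sw(x):=w(x)+Dw(x),\qquad x\in F .
\]
We consider two choices.
\begin{itemize}
\item The \emph{Taylor shift} has $\omega_F=K_F$. For $v\in V_h$, $Sv(x)$ is then the Taylor polynomial of $v|_{K_F}$ of degree $k$ evaluated at $p(x)$. This is the usual method. In this case we put $H:=h$.
\item The \emph{patch shift} of radius $H\in[h,r_0]$ has as $\omega_F$ the union of the elements of $\Th$ that meet $B(x_F,H)$.
\end{itemize}
The method reads: find $u_h\in V_h$ such that
\begin{equation}\label{FEM}
a_h(u_h,v)=(f,v)+\langle g\circ p,\dn v\rangle\qquad\forall v\in V_h,
\end{equation}
where
\[
a_h(w,v):=(\nabla w,\nabla v)-\langle\dn w,v\rangle+\langle Sw,\dn v\rangle .
\]

Let $E_F$ and $C_F$ be the smallest constants such that, for all $q\in\mathbb{P}_k$,
\[
\|q\circ p-q\|_F\le E_F\|\nabla q\|_{\omega_F},\qquad \|\dn q\|_F\le C_F\|\nabla q\|_{K_F}.
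\]
Each is obtained from an eigenvalue problem of size $\dim\mathbb{P}_k-1$, and $C_F^2\lesssim h^{-1}$. We set
\[
\Theta(H):=\max_{K\in\Th}\ \sum_{F\in\Fh:\,K\subset\omega_F}E_F^2C_F^2,\qquad \omega_h:=\bigcup_{F\in\Fh}\omega_F .
\]

\begin{lemma}\label{size}
With constants independent of $H$, we have $E_F^2\lesssim h^{d+1}H^{-d}$, $\Theta(H)\lesssim h/H$ and
\begin{equation}\label{Dbound}
h^{-1/2}\|Dw\|_{\Gamma_h}\lesssim(h/H)^{1/2}\|\nabla w\|_{\omega_h}\qquad\forall w\in H^1(\Omega_h).
\end{equation}
\end{lemma}
\begin{proof}
The set $\omega_F$ contains a ball of radius $cH$. If $H/h$ is below a fixed constant, take the inscribed ball of $K_F$. Otherwise apply (L1) with $r=H/2$ at a point of $\Gamma$ closest to $x_F$. This gives a ball of radius $c_0H/2$ in $\Omega\cap B(x_F,H)$. The concentric ball of half that radius lies in $\Omega_h$ by (G1), and hence in $\omega_F$.

The ball $B_F:=B(x_F,(C_g+2)H)$ contains $\omega_F$ and $p(F)$. By equivalence of norms for polynomials,
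\[
|q(p(x))-q(x)|\le C_gh\|\nabla q\|_{L^\infty(B_F)}\lesssim hH^{-d/2}\|\nabla q\|_{\omega_F},\qquad x\in F.
\]
Integration over $F$ gives the bound on $E_F$. By \eqref{count}, an element lies in at most $C(H/h)^{d-1}$ of the sets $\omega_F$. The other two claims follow, since $\|\nabla\Pi_Fw\|_{\omega_F}\le\|\nabla w\|_{\omega_F}$.
\end{proof}

From now on the radius of the patch shift is the first of the numbers $h,2h,4h,\dots$ for which
\begin{equation}\label{test}
(d+1)\,\Theta(H)\le1/4 .
\end{equation}
No unknown constant enters this rule. By Lemma \ref{size} it stops with $H\lesssim h$, so each patch has boundedly many elements.

\begin{lemma}[Consistency]\label{consistency}
If $u_h$ solves \eqref{FEM}, then
\[
a_h(u-u_h,v)=\langle Su-g\circ p,\dn v\rangle\qquad\forall v\in V_h .
\]
Moreover, with $U_h:=\bigcup_FB_F$, which has measure $O(h)$,
\[
h^{-1/2}\|Su-g\circ p\|_{\Gamma_h}\lesssim h^k|u|_{H^{k+1}(U_h)} .
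\]
\end{lemma}
\begin{proof}
The identity follows by integration by parts on $\Omega_h$. By the Bramble--Hilbert lemma and $H^2\subset C^0$, there is $q\in\mathbb{P}_k$ such that $e:=u-q$ satisfies
\[
h^{d/2}\|e\|_{L^\infty(B_F)}+h\|\nabla e\|_{B_F}\lesssim h^{k+1}|u|_{H^{k+1}(B_F)} .
\]
On $F$ we have $Sq=q\circ p$, and so $Su-g\circ p=e-e\circ p+De$. Since $E_F\lesssim h^{1/2}$, the $L^2(F)$-norm of this function is at most $Ch^{k+1/2}|u|_{H^{k+1}(B_F)}$. The balls $B_F$ have bounded overlap, and we may sum.
\end{proof}

\section{Stability}
The two boundary terms of the non-symmetric Nitsche method cancel on the diagonal, and only the shift is left:
\[
a_h(v,v)=\|\nabla v\|^2+\langle Dv,\dn v\rangle .
\]
We shall need the following positivity condition, with $\kappa>0$ independent of $h$:
\begin{equation}\tag{P}
\|\nabla v\|^2+\langle Dv,\dn v\rangle\ge\kappa\|\nabla v\|^2\qquad\forall v\in V_h .
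\end{equation}

\begin{lemma}\label{patchP}
The patch shift satisfies {\rm(P)} with $\kappa=1/2$.
\end{lemma}
\begin{proof}
An element has at most $d+1$ faces in $\Fh$. Hence
\[
|\langle Dv,\dn v\rangle|\le\sum_FE_FC_F\|\nabla v\|_{\omega_F}\|\nabla v\|_{K_F}\le\big((d+1)\Theta(H)\big)^{1/2}\|\nabla v\|^2,
\]
and \eqref{test} applies.
\end{proof}

Condition (P) says nothing about the values of $v$ on $\Gamma_h$. To control them we need local test functions with positive flux through $\Gamma_h$. A direct nodal construction is awkward, since the normals oscillate and the elements $K_F$ may have all their vertices on $\Gamma_h$. We interpolate a smooth function instead.

\begin{lemma}\label{flux}
There is a constant $M\ge C_g$ such that, with $r:=Mh$, the following holds. For every $y\in\Gamma$ there is a piecewise affine $\varphi_y\in V_h$, supported in $B(y,5r)$, with
\[
\int_{\Gamma_h}\dn\varphi_y\,\mathrm{d}s\gtrsim h^{d-2},\qquad |\varphi_y|+h|\nabla\varphi_y|\lesssim1 .
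\]
\end{lemma}
\begin{proof}
Choose a radial function in $C_c^\infty(B(0,3))$ that has integral zero, is nonpositive for $|x|\ge c_0/2$, and is at most $-1$ for $c_0\le|x|\le2$. Since its integral vanishes, it equals $\Delta\psi$ for a radial $\psi\in C_c^\infty(B(0,3))$.

Let $B(y^+,c_0r)$ and $B(y^-,c_0r)$ be the interior and exterior balls of (L1), and put $\psi_y(x):=\psi((x-y^+)/r)$. If $c_0M>2C_g$, then $B(y^+,c_0r/2)\subset\Omega_h$ by (G1). Thus $\Delta\psi_y\le0$ outside $\Omega_h$. The exterior ball lies in the annulus $c_0r\le|x-y^+|\le2r$, where $\Delta\psi_y\le-r^{-2}$. Consequently
\[
\int_{\Gamma_h}\dn\psi_y\,\mathrm{d}s=\int_{\Omega_h}\Delta\psi_y\,\mathrm{d}x=-\int_{\mathbb{R}^d\setminus\Omega_h}\Delta\psi_y\,\mathrm{d}x\ge c_1r^{d-2}.
\]
Let $\varphi_y$ be the piecewise affine Lagrange interpolant of $\psi_y$. Then $|\nabla(\varphi_y-\psi_y)|\le Chr^{-2}$, and \eqref{count} gives
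\[
\Big|\int_{\Gamma_h}\dn(\varphi_y-\psi_y)\,\mathrm{d}s\Big|\le C_2hr^{-2}r^{d-1}=C_2M^{-1}r^{d-2}.
\]
Neither $c_1$ nor $C_2$ depends on $M$. It suffices to take $M\ge2C_2/c_1$ as well.
\end{proof}

\begin{theorem}\label{infsup}
Assume {\rm(G1)}, {\rm(G2)} and {\rm(P)}. Then
\[
\|v\|_{1,h}\lesssim\sup_{w\in V_h\setminus\{0\}}\frac{a_h(v,w)}{\|w\|_{1,h}}\qquad\forall v\in V_h .
\]
In particular \eqref{FEM} has a unique solution.
\end{theorem}
\begin{proof}
Let $\{y_j\}$ be a maximal $r$-separated subset of $\Gamma$. Write $\varphi_j:=\varphi_{y_j}$ and $G_j:=\Gamma_h\cap B(y_j,5r)$. The sets $G_j$ cover $\Gamma_h$. Their measure is comparable to $h^{d-1}$: the upper bound is \eqref{count}, and the lower bound follows from the two estimates of Lemma \ref{flux}.

By (G2), the elements of $\Th$ that meet $B(y_j,5r)$ are contained in a chain connected union $P_j$ of boundedly many elements of $\Th$. The $P_j$ have bounded overlap. Let $\bar v^j$ be the mean of $v$ over $P_j$. The inverse inequality, applied along the chains, gives $|v-\bar v^j|\lesssim h^{1-d/2}\|\nabla v\|_{P_j}$ on $P_j$. Therefore
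\begin{equation}\label{poincare}
h^{-1/2}\|v-\bar v^j\|_{G_j}\lesssim\|\nabla v\|_{P_j}.
\end{equation}
Define
\[
A^2:=h^{d-2}\sum_j|\bar v^j|^2,\qquad \varphi:=\sum_j\bar v^j\varphi_j .
\]
By \eqref{poincare} and Lemma \ref{flux},
\begin{equation}\label{equiv}
\|v\|_{1,h}\lesssim\|\nabla v\|+A,\qquad \|\varphi\|_{1,h}\lesssim A\lesssim\|v\|_{1,h}.
\end{equation}
The same two results give
\[
\langle v,\dn\varphi\rangle=\sum_j|\bar v^j|^2\int_{\Gamma_h}\dn\varphi_j\,\mathrm{d}s+\sum_j\bar v^j\langle v-\bar v^j,\dn\varphi_j\rangle\ge cA^2-CA\|\nabla v\| .
\]
The other terms of $a_h(v,\varphi)$ are $(\nabla v,\nabla\varphi)$, $-\langle\dn v,\varphi\rangle$ and $\langle Dv,\dn\varphi\rangle$. By \eqref{inverse}, \eqref{Dbound} and \eqref{equiv}, each is bounded by $CA\|\nabla v\|$. For $w:=v+\eta\varphi$ we obtain from (P)
\[
a_h(v,w)\ge\kappa\|\nabla v\|^2+\eta\big(cA^2-CA\|\nabla v\|\big)\ge\frac\kappa2\|\nabla v\|^2+\eta\Big(c-\frac{\eta C^2}{2\kappa}\Big)A^2 .
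\]
Take $\eta=c\kappa/C^2$. Then \eqref{equiv} shows that $a_h(v,w)\gtrsim\|v\|_{1,h}^2$ and $\|w\|_{1,h}\lesssim\|v\|_{1,h}$.
\end{proof}

\section{A priori error estimates}
In this section (G1), (G2) and (P) are assumed. The Cauchy--Schwarz inequality, \eqref{inverse} and \eqref{Dbound} give
\begin{equation}\label{cont}
|a_h(w,v)|\lesssim\big(\|w\|_{1,h}+h^{1/2}\|\dn w\|_{\Gamma_h}\big)\|v\|_{1,h}
\end{equation}
for $w\in H^2(\Omega)+V_h$ and $v\in V_h$.

\begin{proposition}\label{H1}
The solutions of \eqref{poisson} and \eqref{FEM} satisfy
\[
\|u-u_h\|_{1,h}\lesssim h^k\|u\|_{H^{k+1}(\Omega)} .
\]
\end{proposition}
\begin{proof}
Let $i_hu\in V_h$ be the Lagrange interpolant. By elementwise approximation and trace inequalities,
\[
\|u-i_hu\|_{1,h}+h^{1/2}\|\dn(u-i_hu)\|_{\Gamma_h}\lesssim h^k\|u\|_{H^{k+1}(\Omega)} .
\]
By Lemma \ref{consistency}, \eqref{cont} and \eqref{inverse},
\[
a_h(u_h-i_hu,v)=a_h(u-i_hu,v)-\langle Su-g\circ p,\dn v\rangle\lesssim h^k\|u\|_{H^{k+1}(\Omega)}\|v\|_{1,h}.
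\]
Now apply Theorem \ref{infsup} and the triangle inequality.
\end{proof}

The method is not adjoint consistent, so duality gains only half a power of $h$. We recover the other half by comparing $u_h$ with a projection that does not see the boundary. Let $R_hu$ be the $H^1(\mathbb{R}^d)$-orthogonal projection of $u$ onto the continuous piecewise polynomials of degree $k$ on the background mesh, and put $\rho:=u-R_hu$. The usual energy and duality arguments give
\begin{equation}\label{ritz}
\|\rho\|_{\mathbb{R}^d}+h\|\nabla\rho\|_{\mathbb{R}^d}\lesssim h^{k+1}\|u\|_{H^{k+1}(\Omega)} .
\end{equation}
Let $\ell_h:=|\log h|$ if $k=1$ and $\ell_h:=1$ if $k\ge2$. For fixed balls $B_0\Subset B_1$, the interior estimate of Schatz and Wahlbin \cite{SW77} for Galerkin projections on quasi uniform meshes states that
\[
\|\rho\|_{L^\infty(B_0)}\lesssim\ell_h\inf_\chi\|u-\chi\|_{L^\infty(B_1)}+\|\rho\|_{B_1},
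\]
where $\chi$ runs through the finite element space. We take $B_0\supset\overline\Omega$ and use \eqref{ritz}, interpolation and an inverse inequality. This yields
\begin{equation}\label{ritzinf}
\|\rho\|_{L^\infty(\Omega_h)}+h\|\nabla\rho\|_{L^\infty(\Omega_h)}\lesssim\ell_hh^{k+1}\|u\|_{W^{k+1,\infty}(\Omega)} .
\end{equation}

For $v\in V_h$ we write $v=v_0+v_b$, where $v_b$ agrees with $v$ at the Lagrange nodes on $\Gamma_h$ and vanishes at the other nodes. Then $v_0$ extends by zero to a finite element function on $\mathbb{R}^d$. The function $v_b$ is supported in $\Sigma_{Ch}$, and by scaling
\begin{equation}\label{vb}
h^{-1}\|v_b\|+\|\nabla v_b\|\lesssim h^{-1/2}\|v\|_{\Gamma_h}\le\|v\|_{1,h}.
\end{equation}

\begin{lemma}\label{superclose}
If $u\in W^{k+1,\infty}(\Omega)$, then
\[
\|u_h-R_hu\|_{1,h}\lesssim\ell_hh^{k+1/2}\|u\|_{W^{k+1,\infty}(\Omega)}.
\]
\end{lemma}
\begin{proof}
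Normalize the norm of $u$ to one. For $v\in V_h$ we have $(\nabla\rho,\nabla v_0)=-(\rho,v_0)$. Hence Lemma \ref{consistency} gives
\begin{multline*}
a_h(u_h-R_hu,v)=-(\rho,v_0)+(\nabla\rho,\nabla v_b)-\langle\dn\rho,v\rangle\\
+\langle\rho+D\rho,\dn v\rangle-\langle Su-g\circ p,\dn v\rangle .
\end{multline*}
The first term is at most $Ch^{k+1}\|v\|_{1,h}$, by \eqref{ritz}, \eqref{vb} and the Friedrichs inequality on $\Omega$. The sets $\operatorname{supp}v_b$, $\omega_h$ and $U_h$ have measure $O(h)$, and $\Gamma_h$ has bounded surface measure. Therefore \eqref{ritzinf}, \eqref{vb}, \eqref{Dbound} and Lemma \ref{consistency} bound each of the other terms by $C\ell_hh^{k+1/2}\|v\|_{1,h}$. Theorem \ref{infsup} concludes the proof.
\end{proof}

\begin{proposition}\label{L2}
Let $\Omega$ be convex or of class $C^{1,1}$. Then
\[
\|u-u_h\|\lesssim h^{k+1/2}\|u\|_{H^{k+1}(\Omega)},
\]
and, if $u\in W^{k+1,\infty}(\Omega)$,
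\[
\|u-u_h\|\lesssim\ell_hh^{k+1}\|u\|_{W^{k+1,\infty}(\Omega)} .
\]
\end{proposition}
\begin{proof}
Put $\xi:=u_h-R_hu=\xi_0+\xi_b$. Let $z\in H^1_0(\Omega)$ solve $-\Delta z=\xi_0$, so that $\|z\|_{H^2(\Omega)}\lesssim\|\xi_0\|$. Choose $C_1$ such that $\Sigma_{C_1h}$ contains $\omega_h$ and all elements of $\Th$ that touch $\Gamma_h$. Let $\chi\in V_h$ be piecewise affine, equal to $z$ at the vertices outside $\Sigma_{C_1h}$ and zero at the others. Interpolation, the inverse inequality and (L3) give
\[
\|\nabla(z-\chi)\|\lesssim h\|z\|_{H^2(\Omega)}+h^{-1}\|z\|_{\Sigma_{Ch}}\lesssim h^{1/2}\|z\|_{H^2(\Omega)} .
\]
Since $\chi$ vanishes near $\Gamma_h$, we have $(\nabla u_h,\nabla\chi)=(f,\chi)=(\nabla u,\nabla\chi)$. Hence $(\nabla\xi,\nabla\chi)=(\nabla\rho,\nabla\chi)=-(\rho,\chi)$, and
\[
\|\xi_0\|^2=(\nabla\xi_0,\nabla z)=(\nabla\xi,\nabla(z-\chi))-(\rho,\chi)-(\nabla\xi_b,\nabla z).
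\]
For the last term we use \eqref{vb} and $\|\nabla z\|_{\Sigma_{Ch}}\lesssim h^{1/2}\|z\|_{H^2(\Omega)}$. After dividing by $\|\xi_0\|$ and using \eqref{vb} once more, we arrive at
\[
\|u-u_h\|\lesssim h^{1/2}\|\xi\|_{1,h}+\|\rho\| .
\]
Proposition \ref{H1}, \eqref{ritz} and the elementwise trace inequality give $\|\xi\|_{1,h}\lesssim h^k\|u\|_{H^{k+1}(\Omega)}$. This proves the first claim. The second follows from Lemma \ref{superclose}.
\end{proof}

\begin{remark}\label{penalized}
The penalized formulation is obtained by testing $Su_h-g\circ p$ in \eqref{FEM} with $-\dn v+\gamma h^{-1}Sv$ instead of $\dn v$. On the diagonal its bilinear form equals
\[
\|\nabla v\|^2+\langle Dv,\dn v\rangle-2\langle Sv,\dn v\rangle+\gamma h^{-1}\|Sv\|^2_{\Gamma_h}.
\]
By (P), \eqref{inverse} and \eqref{Dbound}, it is coercive in $\|\cdot\|_{1,h}$ for every fixed, sufficiently large $\gamma$. The proofs of this section use only two properties of the test expression: its $L^2(\Gamma_h)$-norm is at most $Ch^{-1/2}\|v\|_{1,h}$, and it vanishes for $v=\chi$. Both still hold, and so do Propositions \ref{H1} and \ref{L2}.
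\end{remark}

\section{The Taylor shift on the standard grid}
We now turn to the unmodified method. Let $\Gamma$ be of class $C^2$, let $\Th$ consist of \emph{all} elements contained in $\overline\Omega$, and let $p$ be the closest point map. Let $\delta$ be the signed distance to $\Gamma$, positive in $\Omega$, and put $n:=-\nabla\delta$. Then $p(x)=x+\delta(x)n(x)$.

The \emph{standard grid} is a lattice of cubes, in any position and orientation, in which each cube is split into $d!$ simplices along parallel main diagonals. The vertices $x_0,\dots,x_d$ of an element can be numbered so that the vectors $x_j-x_{j-1}$ are mutually orthogonal edges of a cube. Let $F_i$ be the face opposite to $x_i$. The neighbor across $F_i$ is obtained by replacing $x_i$ with
\begin{equation}\label{flip}
x_i':=x_{i-1}+x_{i+1}-x_i\qquad(\mbox{indices modulo }d+1),
\end{equation}
and it inherits the cyclic order of the vertices. This rule is preserved by affine maps.

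\begin{lemma}\label{geometry}
On the standard grid, and on its image under a fixed affine map, {\rm(G1)} and {\rm(G2)} hold. If the face $F_i$ of an element of $\Th$ belongs to $\Fh$, then $\delta(x_i')\le Ch^2$.
\end{lemma}
\begin{proof}
Condition (G1) is clear. Let $K\in\Th$ be close to $\Gamma$. For $y\in F_i$ and $0\le t\le1$ we have $\delta(y)\ge0$, and so
\[
\delta\big((1-t)y+tx_i'\big)\ge t\,\delta(x_i')-Ct(1-t)h^2 .
\]
If $\delta(x_i')>Ch^2$, the neighbor across $F_i$ therefore belongs to $\Th$. This is the last claim.

Up to $O(h^2)$, the numbers $\delta(x_i')-\delta(x_i)$ are the cyclic second differences of the vertex values of a linearization of $\delta$. These differences sum to zero, and they all vanish only if the linearization is constant. Since $|\nabla\delta|=1$, we find an $i$ with $\delta(x_i')\ge\delta(x_i)+ch$. The neighbor across this face is in $\Th$, and the sum of $\delta$ over its vertices exceeds that of $K$ by at least $ch$. After boundedly many such steps we reach an element that meets $\Omega\setminus\Sigma_{2h}$. Remark \ref{core} now gives (G2).
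\end{proof}

\begin{theorem}\label{grid}
Let $k=1$ and $d\in\{2,3\}$. On the standard grid the Taylor shift satisfies {\rm(P)}. Hence Theorem \ref{infsup}, Propositions \ref{H1} and \ref{L2} and Remark \ref{penalized} apply to the unmodified method.
\end{theorem}
\begin{proof}
\emph{Step 1: localization.} For $K\in\Th$ let $I$ be the set of indices $i$ with $F_i\in\Fh$. We call $K$ a boundary element if $I\ne\emptyset$.

If $d=3$, each element has two faces, $F_0$ and $F_3$, that lie in faces of a cube. Suppose that $I=\{3\}$ or $I=\{0\}$, and let $K^*$ be the neighbor across the other one of these two faces. If $K^*$ is not a boundary element, we say that $K$ \emph{borrows} from $K^*$, and we let $\pi_K$ be the orthogonal projection onto the tangent plane of the common face. In all other cases we put $\pi_K=0$. For $\zeta\in\mathbb{R}^d$ define
\[
Q_K(\zeta):=|\zeta|^2+\frac1{|K|}\sum_{i\in I}\int_{F_i}\delta\,(n\cdot\zeta)(\nu\cdot\zeta)\,\mathrm{d}s+\frac9{20}|\pi_K\zeta|^2 .
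\]
Tangential gradients are continuous across faces, all elements have the same volume, and an element lends to at most two others. Therefore
\[
a_h(v,v)\ge\sum_{K:\,I\neq\emptyset}|K|\,Q_K(\nabla v|_K)+\frac1{10}\sum_{K:\,I=\emptyset}\|\nabla v\|_K^2 .
\]
It suffices to show that the $Q_K$ are uniformly positive definite for small $h$.

\emph{Step 2: reduction to a half space.} If they are not, take a sequence of counterexamples with $h\to0$. Rescale so that $x_j-x_{j-1}=e_j$, the unit coordinate vectors. Along a subsequence, the boundary faces of $K$ and of its neighbors in $\Th$ are fixed, and the rescaled distance converges in $C^1$ to an affine function. We call it $\delta$ again. Then $|\nabla\delta|=1$ and $\delta_j:=\delta(x_j)\ge0$. By Lemma \ref{geometry} and \eqref{flip},
\begin{equation}\label{admissible}
\delta_i\ge\delta_{i-1}+\delta_{i+1}\qquad\mbox{for }i\in I,
\end{equation}
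and the corresponding inequality holds for the boundary faces of the neighbors. We obtain a contradiction by showing that the limit form $Q$ is positive definite.

Let $\lambda_i$ be the barycentric coordinates, and put $m_i:=\sum_{j\ne i}\delta_j$ and $t_i:=\nabla\lambda_i\cdot\nabla\delta$. On $F_i$ we have $|F_i|\nu=-d|K|\nabla\lambda_i$, and the mean of $\delta$ is $m_i/d$. Hence
\[
Q(\zeta)=|\zeta|^2+(n\cdot\zeta)(\mu\cdot\zeta)+\tfrac9{20}|\pi_K\zeta|^2,\qquad\mu:=-\sum_{i\in I}m_i\nabla\lambda_i ,
\]
and $\mu\cdot n=\sum_{i\in I}m_it_i$. The smallest eigenvalue of $\zeta\mapsto(n\cdot\zeta)(\mu\cdot\zeta)$ is $-\vartheta/2$, where $\vartheta:=|\mu|-\mu\cdot n$. So $Q$ is positive definite whenever $\vartheta<2$.

\emph{Step 3: the cases.} Suppose that $I$ contains two cyclically consecutive indices. By \eqref{admissible}, $\delta$ has the same positive value at these two vertices and vanishes at the others. Then $I$ has no further member, $\mu=n$ and $\vartheta=0$. Up to the renumbering $i\mapsto d-i$, the remaining cases are $I=\{1\}$, $I=\{d\}$ and, for $d=3$, $I=\{1,3\}$. We have $\nabla\lambda_1=e_1-e_2$, $\nabla\lambda_d=e_d$ and $\partial_j\delta=\delta_j-\delta_{j-1}$.

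(a) Let $I=\{1\}$. Then $t:=t_1=2\delta_1-\delta_0-\delta_2$ satisfies $\delta_0+\delta_2\le t\le\sqrt2$. We have $m_1\le t$ if $d=2$, and $m_1=\delta_0+2\delta_2+\partial_3\delta\le2t+1$ if $d=3$. Thus
\[
\vartheta=m_1(\sqrt2-t)\le(2t+1)(\sqrt2-t)\le(9+4\sqrt2)/8<2 .
\]

(b) Let $d=2$ and $I=\{2\}$. Then $t:=t_2=\delta_2-\delta_1$ satisfies $\delta_0\le t\le1$, and $m_2=2\delta_0+\partial_1\delta\le2t+1$. Thus $\vartheta=m_2(1-t)\le9/8$.

(c) Let $d=3$ and $I=\{1,3\}$. By \eqref{admissible} we may write
\[
(\delta_0,\delta_1,\delta_2,\delta_3)=(a,\ a+s+e,\ s,\ s+b),\qquad s,e\ge0,\quad b\ge a\ge0 .
\]
Then $\nabla\delta=(s+e,-a-e,b)$, and
\[
m_1=a+2s+b,\qquad m_3=2a+2s+e,\qquad t_1=a+s+2e,\qquad t_3=b .
\]
Put $X:=\mu\cdot n\ge0$. Expanding $|\mu|^2=2m_1^2+m_3^2$, we find
\begin{align*}
|\mu|^2-4X&=4s^2+2b^2+e^2+2a(a-4b)-4s(b-a)-4e(a+3s+3b)\\
&\le4s^2+2b^2+e^2\le4 .
\end{align*}
If $s>0$, then $X>0$ and $|\mu|^2<(2+X)^2$. If $s=0$, then $|\mu|^2\le2+4X<(2+X)^2$. In both cases $\vartheta<2$.

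(d) Let $d=3$ and $I=\{3\}$. Then $t:=t_3=\delta_3-\delta_2$ satisfies $\delta_0\le t\le1$. Write $m:=m_3=\delta_0+\delta_1+\delta_2$, so that $\vartheta=m(1-t)$. The neighbor $K^*$ has the vertices $x_0',x_1,x_2,x_3$, with $\delta(x_0')=\delta_1+\delta_3-\delta_0$.

Suppose first that $K^*$ has a boundary face. We apply \eqref{admissible} to $K^*$.
\begin{itemize}
\item If the face is opposite to $x_1$, then $\delta_0\ge\delta_2+\delta_3$. This forces $\delta_2=0$, so that $\delta_1\le1$ and $m\le t+1$.
\item If it is opposite to $x_2$, then $\delta_2\ge\delta_1+\delta_3$. This forces $\delta_0=\delta_1=0$, so that $m=\delta_2\le1$.
\item If it is opposite to $x_3$, then $\delta_0\ge\delta_1+\delta_2$, so that $m\le2t$.
\end{itemize}
In each case $m\le1+t$, and $\vartheta\le1$.

Otherwise $K$ borrows from $K^*$, and $|\pi_K\zeta|^2=\zeta_2^2+\zeta_3^2$. Then
\[
Q(\zeta)\ge\zeta_1^2+\zeta_2^2+\big(\tfrac{29}{20}+mt\big)\zeta_3^2+m\zeta_3(\zeta_1\partial_1\delta+\zeta_2\partial_2\delta).
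\]
With $s:=(1-t^2)^{1/2}$, the right hand side is positive definite if $m(ms^2-4t)<29/5$. We may assume that $ms^2>4t$. We have $m=3\delta_0+2\partial_1\delta+\partial_2\delta\le3t+\sqrt5s$, and hence $ms^2-4t\le\sqrt5s^3-t$. Consequently
\begin{align*}
m(ms^2-4t)&\le(3t+\sqrt5s)(\sqrt5s^3-t)=5s^4+\sqrt5\,ts(3s^2-1)-3t^2\\
&\le5+2\sqrt5\,t-8t^2\le45/8<29/5 .
\end{align*}
This completes the proof.
\end{proof}

\section{Singular examples}
We finally show that, for $k\ge2$, the Taylor shift cannot replace the patch shift on general meshes. Let $d=2$, and let $\Omega$ be any $C^2$ domain whose boundary contains a line segment. As in the previous section, $\Th$ consists of all elements in $\overline\Omega$ and $p$ is the closest point map.

\begin{proposition}\label{singular}
There is a family of shape regular, quasi uniform meshes, one for each small $h$, on which {\rm(G1)} and {\rm(G2)} hold and the method \eqref{FEM} with the Taylor shift is singular for every $k\ge2$. For $k=2$ there is also such a family in which $\nu\cdot n>0$ on the boundary faces that cause the singularity.
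\end{proposition}
\begin{proof}
\emph{The meshes.} Take a triangle $ABP$, an interior point $C$, and a line that strictly separates $P$ from $A$, $B$ and $C$. Scale this configuration to size $h$. Place it so that the line contains the straight part of $\Gamma$, with $P$ outside $\Omega$ and near the middle of the segment. Tile the plane with translates of $ABP$ and of its point reflection. Then split the one triangle $ABP$ into three by joining $C$ to its vertices.

Of the three new triangles only $T:=ABC$ belongs to $\Th$. Its edges $CA$ and $CB$ lie on $\Gamma_h$. Across $AB$ it is attached to the triangle with third vertex $A+B-P$, which belongs to $\Th$. So (G1) and (G2) follow from Lemma \ref{geometry}.

Let $v\in\mathbb{P}_k(T)$ vanish on $AB$ and be orthogonal to $\mathbb{P}_{k-2}(T)$. Extended by zero, it belongs to $V_h$. For $w\in V_h$, denote by $w_T$ the polynomial that equals $w$ on $T$. Integration by parts gives
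\begin{equation}\label{ear}
a_h(w,v)=-\int_Tv\,\Delta w_T\,\mathrm{d}x+\int_{CA\cup CB}(w_T\circ p)\,\dn v\,\mathrm{d}s .
\end{equation}
The first integral is zero. The function $w_T\circ p$ is a polynomial of degree $k$ in the coordinate along $\Gamma$. If $v\ne0$ and the second integral vanishes for all such polynomials, the matrix is singular.

\emph{All degrees $k\ge2$.} Before scaling, take coordinates $(x,y)$ and
\[
A=(0,0),\qquad B=(0,1),\qquad P=(1,-1),\qquad C=(1/8,1/2),
\]
with the separating line $y=-1/2$. The reflection in $y=1/2$ preserves $T$, exchanges $CA$ and $CB$, and leaves $p$ unchanged. The polynomials that are odd under this reflection form a larger space in $\mathbb{P}_{k-1}$ than in $\mathbb{P}_{k-2}$. So there is an odd $q\in\mathbb{P}_{k-1}\setminus\{0\}$ for which $v:=xq$ is orthogonal to the odd polynomials of $\mathbb{P}_{k-2}$. It is orthogonal to the even ones by symmetry. In \eqref{ear}, $\dn v$ is odd and $w_T\circ p$ is even. Hence $a_h(w,v)=0$ for all $w\in V_h$.

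\emph{Degree two with $\nu\cdot n>0$.} Let $a$ and $b$ be the cotangents of the angles of $T$ at $A$ and $B$. The function
\[
v:=\lambda_C\big(a\lambda_A-b\lambda_B+\tfrac12(b-a)\lambda_C\big)
\]
has mean zero on $T$. Parametrize $CA$ and $CB$ affinely over $(0,1)$. By the cotangent formula for the products of barycentric gradients, $\dn v\,\mathrm{d}s$ has an affine density on each edge. On $CA$ its values are $1+ab-a^2$ at $C$ and $a^2$ at $A$. On $CB$ they are $-(1+ab-b^2)$ at $C$ and $-b^2$ at $B$.

Let $\tau$ be the unit tangent of $\Gamma$, and put $X:=\tau\cdot(A-C)$ and $Y:=\tau\cdot(B-C)$. The integrals of $(\tau\cdot(x-C))^j\,\dn v$ over the two edges, for $j=0,1,2$, are
\[
0,\qquad\frac{X(1+ab+a^2)-Y(1+ab+b^2)}6,\qquad\frac{X^2(1+ab+2a^2)-Y^2(1+ab+2b^2)}{12}.
\]
Choose the direction of $\Gamma$ so that $(X,Y)$ is a multiple of $(1+ab+b^2,\,1+ab+a^2)$. Then all three integrals vanish, provided that
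\[
(1+ab+2a^2)(1+ab+b^2)^2=(1+ab+2b^2)(1+ab+a^2)^2 .
\]
Take $b=5$, and let $a_0\in(-1/4,0)$ be the root of $1+5a+a^2$. At $a=-1/4$ the left side is negative and the right side is positive. At $a=a_0$ the left side is positive and the right side is zero. So there is a solution $a\in(-1/4,a_0)$, and for this solution $XY<0$.

The normal $n$ can therefore be oriented so that $-n$ points from $C$ into the interior of $T$. Then $\nu\cdot n>0$ on $CA$ and $CB$. It remains to place $\Gamma$ beyond $T$ in the direction $n$, and to take $P=C+tn$ with $t$ so large that $P$ lies beyond $\Gamma$.
\end{proof}

On these meshes, with $g=0$, problem \eqref{FEM} has no solution whenever $(f,v)\ne0$. On the same meshes the patch shift is uniformly stable and optimally convergent, by Lemma \ref{patchP}, Theorem \ref{infsup} and Propositions \ref{H1} and \ref{L2}.

\end{document}
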